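\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\begin{center}
{\LARGE Discrete spins, spherical designs and the\\[2mm]
continuum limit of the $O(3)$ $\sigma$-model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that models with finitely many spin values can have the continuum limit of the two dimensional $O(3)$ nonlinear $\sigma$ model. With the standard action it suffices that the spins range over a spherical design of strength $40\beta$, which takes $O(\log^2\xi)$ states. The linear growth in $\beta$ is optimal: for some designs of strength about $3\beta/4$, no choice of units gives the $O(3)$ limit. Dodecahedron spins reach that limit when they are arranged in sufficiently many ferromagnetically coupled layers. The convergence results take the recent construction of the $O(3)$ limit as input.
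\end{abstract}

Patrascioiu and Seiler \cite{PS} drew two conclusions from their simulations of the two dimensional $O(3)$ model. One was a small discrepancy with the form factor prediction of Balog and Niedermaier \cite{BN}. The other was that the model appears to share its continuum limit with the dodecahedron model, whose spins take twenty values. The first conclusion depends on the continuum extrapolation, which was re-examined in \cite{six,BNW}. The second raises the question studied here: when does a model with discrete spins have the $O(3)$ continuum limit?

The answers so far have been numerical or perturbative. Hasenfratz and Niedermayer \cite{HN} found further support for the conjecture of \cite{PS}. Caracciolo, Montanari and Pelissetto \cite{CMP} argued against it, since every anisotropy is relevant at weak coupling. Tensor network calculations give the dodecahedron model a second order transition with $\nu=2.88(8)$ \cite{Ueda}.

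The $O(3)$ side of the comparison has recently become rigorous. Exponential decay holds at all temperatures \cite{OAdecay,DHY}, and the continuum limit has been constructed \cite{OA3}. Pei \cite{Pei} showed that exponential decay survives anisotropic couplings of size $e^{-C\beta^2}$. That result concerns continuous spins and does not identify a continuum limit. Fine discretizations of the sphere are known to preserve the Gibbs property \cite{EKO}, but they produce a different interaction.

In this paper we prove universality for discrete spins with the standard action, in infinite volume and for all Schwinger functions. We know of no earlier proof for any discrete model. We also determine, up to a constant factor, the strength of design needed to guarantee it. Finally we prove a layered version of the dodecahedron conjecture.

Let $\mu$ be a compactly supported probability measure on $\mathbb R^3$ which is even, that is, invariant under $s\to-s$. On an $l\times w$ torus with even sides, put
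\begin{equation}
Z_\mu(l,w)=\int\exp\Big(\beta\sum_{\la xy\ra}s_x\cdot s_y\Big)\prod_x\mu(ds_x).
\end{equation}
The $O(3)$ model has $\mu=\sigma$, the uniform measure on $S^2$. We write $\la\cdot\ra_{\mu,L}$ for the expectation on the $L\times L$ torus and $\la\cdot\ra_\mu$ for its limit as $L\to\infty$. We use the following quantities.
\begin{itemize}
\item Two-point function, susceptibility and correlation length:
\begin{equation}
\Gamma(x)=\tfrac13\la s_0\cdot s_x\ra_\mu,\qquad
\chi_\mu=\sum_x\Gamma(x),\qquad
\xi_\mu^2=\frac1{4\chi_\mu}\sum_x|x|^2\Gamma(x).
\end{equation}
\item Renormalized field, for $f\in C_c^\infty(\mathbb R^2;\mathbb R^3)$:
\begin{equation}
\Psi_\mu(f)=\frac1{\xi_\mu\sqrt{\chi_\mu}}\sum_xf(x/\xi_\mu)\cdot s_x .
\end{equation}
\item The torus functions measured in \cite{PS}: $G(p)=L^{-2}\la|\hat s(p)|^2\ra$ and $J(p)=F(0)-F(p)$. Here $F(p)=(3L^2)^{-1}\la|\hat\jmath(p)|^2\ra$, $j_x=\beta\,s_x\times s_{x+\hat2}$, and the hat denotes the Fourier sum.
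\item Doubling defect:
\begin{equation}
\Delta_\mu(l)=4\log Z_\mu(l,l)-\log Z_\mu(2l,2l).
\end{equation}
\end{itemize}

A few remarks fix the terminology and the external input.
\begin{itemize}
\item A \emph{design of strength $t$} \cite{DGS} is here an even, finitely supported probability measure on $S^2$ which agrees with $\sigma$ on polynomials of degree at most $t$. The dodecahedron and the icosahedron have strength $5$. Equal weight designs with $O(t^2)$ points exist \cite{BRV}.
\item Write $s=(r\cos\varphi,r\sin\varphi,z)$ and let $m,n$ be even. The grid $\mu_{m,n}$ distributes $z$ by the $m$-point Gauss--Legendre rule and $\varphi$ uniformly on $(2\pi/n)\mathbb Z$. In $\mu_{\infty,n}$, $z$ is uniform on $[-1,1]$. Averaging a polynomial over these $n$ angles leaves a polynomial in $z$ of no higher degree. So $\mu_{m,n}$ and $\mu_{\infty,n}$ agree up to degree $2m-1$, and $\mu_{m,n}$ has strength $\min(2m-1,n-1)$.
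\item We use two results of the preprint \cite{OA3}.

(A) (Theorem 1.1 and its corollary.) For large $\beta$ the state $\la\cdot\ra_\sigma$ exists, and $\xi_\sigma\to\infty$. As $\beta\to\infty$ the Schwinger functions of $\Psi_\sigma$ converge, uniformly on bounded sets of Schwartz functions. The limit is Euclidean and $O(3)$ invariant, clustering, non-Gaussian and massive. We call it \emph{the $O(3)$ limit}.

(B) (Proposition 2.1(ii).) There are $\eta,c,C,k>0$ such that, with $Y=Ce^{(4\pi-\eta)\beta}$, one has $\Delta_\sigma(l)\le C(1+\beta+l)^ke^{-cl/Y}$ for large $\beta$ and even $l\ge CY$.

Theorems \ref{pos} and \ref{dod} rest on (A) and (B). The proof of Theorem \ref{neg} does not use them.
\item Throughout, $\beta$ is large and $\|\cdot\|$ is the supremum norm. The positive constants $c,C$ do not depend on $\beta$ or on the design, and $I_j$ are the modified Bessel functions.
\end{itemize}

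We start with the sufficient condition for universality.

\begin{theorem}\label{pos}
For each $\beta$ let $\mu$ be any design of strength $t\ge40\beta$.
\begin{enumerate}
\item[(i)] For large $\beta$ the state $\la\cdot\ra_\mu$ exists, and connected correlations of local observables decay exponentially.
\item[(ii)] The ratios $\chi_\mu/\chi_\sigma$ and $\xi_\mu/\xi_\sigma$ are $1+O(e^{-5\beta})$. As $\beta\to\infty$, all joint moments of the fields $\Psi_\mu(f)$ converge to those of the $O(3)$ limit.
\item[(iii)] On every torus of side $L\le e^{13\beta}$, uniformly in $p$,
\[
G_\mu(p)/G_\sigma(p)=1+O(e^{-57\beta}),\qquad J_\mu(p)-J_\sigma(p)=O(e^{-30\beta}).
\]
\end{enumerate}
\end{theorem}

A grid with about $800\beta^2$ points satisfies the hypothesis. The tori in (iii) are much larger than $\xi$, and the current needs no renormalization factor.

The two Gibbs measures are mutually singular, so we compare them on nonnegative polynomials.

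\begin{lemma}\label{quad}
Fix $k$ and let $\mu$ be as in Theorem \ref{pos}. On a torus with at most $e^{26\beta}$ sites, let $A$ be a polynomial of degree at most $k$ in each spin, nonnegative on the product of spheres. Then the unnormalized expectations of $A$ for $\mu$ and for $\sigma$ agree up to a factor $1+O(e^{-57\beta})$.
\end{lemma}

\begin{proof}
Fix all spins but one. What remains is an integral of $P(s)e^{h\cdot s}$, where $P\ge0$ has degree at most $k$ and $|h|\le4\beta$. If $\alpha$ is the angle between $h$ and $s$, then $e^{h\cdot s}=\sum_{j\in\mathbb Z}I_j(|h|)\cos j\alpha$, and $\cos j\alpha$ is a polynomial of degree $|j|$ in $s$. The terms with $|j|\le t-k$ have equal integrals for $\mu$ and $\sigma$. Since $\sum_jI_j(|h|)e^{3j}=e^{|h|\cosh3}$,
\begin{equation}\label{alias}
\Big|\int Pe^{h\cdot s}\,d(\mu-\sigma)\Big|\le4\|P\|\,e^{|h|\cosh3-3(t-k)} .
\end{equation}

In stereographic coordinates $y$ centred at the direction of $h$, $P$ is a polynomial of degree at most $2k$ divided by $(1+|y|^2)^k$. On the disc $|y|\le\beta^{-1/2}$ we have $e^{h\cdot s}\ge e^{|h|-8}$. Rescaling this disc and using equivalence of norms on polynomials gives
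\[
\int Pe^{h\cdot s}d\sigma\ge c_k\beta^{-k-1}\|P\|e^{|h|}.
\]
As $4(\cosh3-1)<36.3$ and $3t\ge120\beta$, the relative error is at most $e^{-83\beta}$ for large $\beta$. Now replace $\sigma$ by $\mu$ one site at a time.
\end{proof}

These errors grow with the volume. To reach infinite volume we use the doubling criterion introduced for the $O(4)$ model in \cite[Sec.~2]{OA4}. We give the proof, because we need a general $\mu$ and a rate of convergence.

\begin{lemma}\label{doub}
Suppose $\Delta_\mu(L_0)\le2^{-10}$ for some even $L_0\ge4$. Then $\la\cdot\ra_\mu$ exists and has the following properties.
\begin{enumerate}
\item[(a)] If $L\ge2L_0$ and $A$ is supported in a square of side at most $L/4$, then $|\la A\ra_{\mu,L}-\la A\ra_\mu|\le C\|A\|e^{-L/(4L_0)}$.
\item[(b)] The covariance of observables $A,A'$ lying $d$ steps apart in a coordinate direction is at most $\|A\|\|A'\|e^{-d/L_0}$ in modulus. Also $|\Gamma(x)|\le\la|s_0|^2\ra_\mu e^{-|x|_\infty/L_0}$.
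\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $e^{\beta s\cdot s'}$ is positive semidefinite. Hence $Z(l,w)=Z(w,l)=\Tr T_w^l$, where the transfer operator $T_w$ has eigenvalues $\lambda_1(w)\ge\lambda_2(w)\ge\dots\ge0$. Put
\[
X(l,w)=\sum_{i\ge2}\big(\lambda_i(w)/\lambda_1(w)\big)^l,\qquad
D(l,w)=2\log Z(l,w)-\log Z(2l,w).
\]
Then $\Delta(l)=2D(l,l)+D(l,2l)$. From $\sum_i\lambda_i^{2l}\le\lambda_1^l\sum_i\lambda_i^l$ we get $1+X\le e^D$. Therefore, when $D(l,w)\le1/4$,
\[
D(2l,w)\le2X(2l,w)\le2X(l,w)^2\le4D(l,w)^2 .
\]
For $w\ge l$, transfer in the other direction gives
\[
Z(l,w)\le Z(l,l)^{w/l},\qquad
Z(2l,w)\ge\lambda_1(2l)^w\ge\big[Z(l,2l)e^{-D(l,2l)}\big]^{w/l}.
\]
Thus $D(l,w)\le(w/l)\Delta(l)$. If $\Delta(l)\le2^{-10}$, it follows that
\[
\Delta(2l)\le8D(l,2l)^2+4D(l,4l)^2\le72\Delta(l)^2 .
\]
By induction, $72\Delta(l)\le e^{-l/L_0}$ for $l=2^jL_0$. For these $l$,
\begin{equation}\label{pure}
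X(l,w)\le e^{-l/L_0}\qquad(l\le w\le8l).
\end{equation}

An observable $A$ spanning $b\le l$ time steps is represented by an operator of norm at most $\|A\|\lambda_1^b$. Separate the ground state in the trace. This shows that the expectation of $A$ at any time extent of at least $2l$ differs from its value on the infinite cylinder by at most $2\|A\|X(l,w)$. Changing one side at a time, we see that all tori with sides in $[2l,8l]$ give the same expectation to within $8\|A\|e^{-l/L_0}$. These ranges overlap for successive $l$, and summing the errors proves existence and (a).

The cylinders of width $2l$ converge to the same state, and on them $\lambda_2/\lambda_1\le e^{-1/L_0}$ by \eqref{pure}. Since $\la s_0\ra=0$, the spectral theorem gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
The functions $|\hat s(p)|^2$ and $|\hat\jmath(p)|^2$ are nonnegative polynomials, and $F(p)\le\beta^2L^2$. So (iii) follows from Lemma \ref{quad}.

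Let $L_0$ be the least even integer above $e^{4\pi\beta}$, and $L$ the largest even integer below $e^{13\beta}$. By (B), $\Delta_\sigma(L_0)\to0$. By Lemma \ref{quad} with $A=1$, also $\Delta_\mu(L_0)\to0$. Lemma \ref{doub} therefore applies to both models, which proves (i).

Let $A$ be a real polynomial of fixed degree, supported in a square of side $L/4$, with $\|A\|\le e^{O(\beta)}$. Apply Lemma \ref{quad} to both squares in
\[
4bA=(A+b)^2-(A-b)^2,\qquad b^2=\la A^2\ra_{\sigma,L}.
\]
Since $L/L_0\ge e^{0.4\beta}$, the errors in Lemma \ref{doub}(a) are doubly exponentially small. We obtain, in infinite volume,
\begin{equation}\label{comp}
|\la A\ra_\mu-\la A\ra_\sigma|\le Ce^{-57\beta}\big(1+\la A^2\ra_\sigma^{1/2}\big),
\end{equation}
with $C$ depending on the degree.

Take for $A$ the sums of $s_0\cdot s_x$ and of $|x|^2s_0\cdot s_x$ over $|x|_\infty\le L/8$. Their norms are at most $e^{52\beta}$, and the omitted tails are negligible by Lemma \ref{doub}(b). So $\chi$ and $\chi\xi^2$ differ between the models by $O(e^{-5\beta})$. In the $O(3)$ model $\Gamma\ge0$, so $\chi_\sigma\ge1/3$, and $\xi_\sigma\to\infty$. This proves the claim about the ratios. Splitting the sum for $\xi_\sigma^2$ at $|x|_\infty=\beta^2L_0$ also gives $\xi_\sigma\le\beta^2L_0=o(L)$.

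As a function of the spins, $\Psi_\mu(f)$ equals $\Psi_\sigma(f_\beta)$, where $f_\beta$ is a rescaling of $f$ that converges to $f$ in Schwartz space. Let $A$ be a product of such fields. For large $\beta$ it satisfies the hypotheses of \eqref{comp}. By (A), $\la A^2\ra_\sigma$ stays bounded and $\la A\ra_\sigma$ tends to the corresponding moment of the $O(3)$ limit. By \eqref{comp}, so does $\la A\ra_\mu$.
\end{proof}

Next we ask whether a much smaller strength would do. In perturbation theory, a spherical harmonic of degree $t$ has anomalous dimension $t(t+1)/(4\pi\beta)$ \cite{CMP}. It is thus irrelevant once $t>\sqrt{8\pi\beta}$. A strength of order $\sqrt\beta$ is also what one expects from the massless phase of the $Z(n)$ models \cite{FS}. On the sphere this expectation is false.

\begin{theorem}\label{neg}
Let $\mu=\mu_{m,n}$ with $m\ge21\beta$ and $2\le n\le3\beta/4$. For large $\beta$, every limit point of the periodic states satisfies
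\begin{equation}\label{zdecay}
0\le\la z_0z_x\ra\le\exp\Big(1-\frac{|x|_\infty}{4\beta^411^n}\Big).
\end{equation}
Put $\phi(f)=\zeta\ell^{-2}\sum_xf(x/\ell)s_x$. There is no choice of $\zeta>0$ and $\ell\to\infty$, along any sequence $\beta\to\infty$, for which the two-point function of $\phi$ has a nonzero, $O(3)$ invariant, clustering limit.
\end{theorem}

So for $m\ge21\beta$ the grid has the $O(3)$ limit if $n\ge40\beta+1$, and does not have it if $n\le3\beta/4$.

The idea is that discreteness of $\varphi$ rewards spins for lying near the equator, and that this reward gives $z$ a mass. For couplings $\kappa_e\ge0$ on a finite subgraph of $\mathbb Z^2$, let $Z^{(n)}(\kappa)$ and $Z^{(\infty)}(\kappa)$ be the partition functions of the $Z(n)$ and plane rotator models. Both have normalized single spin measures. Put $\Phi=Z^{(n)}/Z^{(\infty)}$.

\begin{lemma}\label{gain}
$\Phi$ is nondecreasing in each coupling. If all couplings are at most $\beta$, then raising one of them by $K$ multiplies $\Phi$ by at least $1+\gamma$, where $\gamma=e^{-K}I_n(K)/(16\beta^2)$.
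\end{lemma}

\begin{proof}
Let $\theta=\varphi_x-\varphi_y$ on the bond in question. Each partition function is multiplied by $\la e^{K\cos\theta}\ra=\sum_jI_j(K)\la\cos j\theta\ra$. The $Z(n)$ model arises from the rotator by adding $b\sum_x\cos n\varphi_x$ to the exponent and letting $b\to\infty$. Ginibre's inequality \cite{Gin} thus gives $\la\cos j\theta\ra^{(n)}\ge\la\cos j\theta\ra^{(\infty)}$ for all $j$, which proves monotonicity.

For $j=\pm n$ the left side equals $1$. So $\Phi$ gains at least a factor $1+2e^{-K}I_n(K)\epsilon$, where $\epsilon=1-\la\cos n\theta\ra^{(\infty)}$. Integration by parts in $\varphi_x$ gives
\[
n(1-\epsilon)\le4\beta\la|\sin n\theta|\ra^{(\infty)}\le4\beta\sqrt{2\epsilon}.
\]
Since $n\ge2$, this forces $\epsilon\ge1/(32\beta^2)$.
\end{proof}

Let $B=\{|x|_\infty\le R\}$ with $R\ge2$. A superscript $+$ will mean that all spins outside $B$ are fixed at $(0,0,1)$.

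\begin{lemma}\label{box}
For the measure $\mu_{\infty,n}$ with $2\le n\le3\beta/4$, and for $|x_0|_\infty\le1$,
\[
\la z_{x_0}\ra^+\le4\beta(2R+1)\exp\big(-c\beta^{-2}11^{-n}(R-1)\big).
\]
\end{lemma}

\begin{proof}
The Boltzmann factor is $e^H$, where
\[
H=\beta\sum_{\la xy\ra\subset B}s_x\cdot s_y+\sum_xb_xz_x,\qquad b_x\ge0,\qquad\sum_xb_x=4\beta(2R+1).
\]
Put $u_x=(s_x^1)^2+(s_x^2)^2$, and write $\Phi[u]$ for $\Phi$ at the couplings $\beta\sqrt{u_xu_y}$. Let $\mathbb E$ be the expectation for the auxiliary weight $e^H\Phi[u]\prod_x\sigma(ds_x)$. Integrating out the azimuths shows that $z$ has the same law under $\mathbb E$ as in our model.

We use the random walk expansion \cite{BFS}. For $\sigma_v(ds)=\delta(|s|^2+2v-1)\,d^3s$, the divergence theorem gives
\begin{equation}\label{ibp}
\int s^ig\,d\sigma_v=\int_0^\infty d\tau\int\partial_ig\,d\sigma_{v+\tau}.
\end{equation}
Apply \eqref{ibp} repeatedly to $\mathbb E\,z_{x_0}$. The derivatives do not act on $\Phi[u]$, which is independent of $z$. Apply it also to $\mathbb E\,s^1_{x_0}\sum_xb_xs^1_x$, after first rewriting $\Phi[u]$ as $\Phi[1-z^2]$. Again the derivatives do not act on $\Phi$.

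At each step, in both cases, we either stop at the current site $x$ with a factor $b_x$, or move to a neighbour with a factor $\beta$. The remainder after $k$ steps is at most a constant times $(2\beta|B|)^k/k!$, so it tends to zero. Hence
\begin{equation}\label{switch}
\mathbb E\,z_{x_0}=\int\Phi[u]\,d\nu,\qquad
\mathbb E\,s^1_{x_0}\sum_xb_xs^1_x=\int\Phi[u+2v]\,d\nu ,
\end{equation}
with one and the same positive measure
\[
d\nu=\text{const}\cdot\beta^kb_{\omega_k}\,d\tau_0\cdots d\tau_k\;e^H\prod_x\sigma_{v_x}(ds_x).
\]
It is summed over walks $\omega=(\omega_0=x_0,\dots,\omega_k)$ in $B$, with local times $v_x=\sum_{i:\,\omega_i=x}\tau_i$. In \eqref{switch} we used that $1-z_x^2=u_x+2v_x$ on the support of $\nu$.

Let $Q$ be the probability measure proportional to $\Phi[u]\,d\nu$. The second expectation in \eqref{switch} is at most $\sum_xb_x$, so
\begin{equation}\label{key}
\la z_{x_0}\ra^+\int\frac{\Phi[u+2v]}{\Phi[u]}\,dQ\le4\beta(2R+1).
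\end{equation}
Set $K=n/5$. Call a bond $xy$ traversed by $\omega$ \emph{good} if $2v_x$ and $2v_y$ are both at least $K/\beta$. By the Schwarz inequality, a good bond has
\[
\beta\sqrt{(u_x+2v_x)(u_y+2v_y)}\ge\beta\sqrt{u_xu_y}+K .
\]
All other couplings also do not decrease, and none exceeds $\beta$. By Lemma \ref{gain}, the ratio in \eqref{key} is at least $(1+\gamma)^N$, where $N$ is the number of good bonds.

Fix $\omega$ and a bond $xy$ that it traverses. Integrate out the waiting times $\tau_i$. A spin visited $k_x\ge1$ times then ranges over the unit ball with measure $(1-|s_x|^2)^{k_x-1}d^3s_x$, and $2v_x=1-|s_x|^2$. On integrating out the azimuths, $e^H\Phi[u]$ becomes the average of $e^H$ over the discrete azimuths.

Now multiply $s_x$ and $s_y$ by $\lambda=\sqrt{1-K/\beta}$, noting that $\lambda^2\ge0.85$. This map is injective and makes the bond good. Its Jacobian is $\lambda^6$, and it does not decrease the powers of $1-|s|^2$. It affects seven bonds, counting those to the outside, and so changes $H$ by at most
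\[
6\beta(1-\lambda)+\beta(1-\lambda^2)=K\Big(\frac6{1+\lambda}+1\Big)\le4.2K .
\]
Therefore $Q(xy\text{ is good}\mid\omega)\ge0.6\,e^{-4.2K}$.

Every walk with $b_{\omega_k}>0$ traverses at least $R-1$ distinct bonds. By Jensen's inequality the integral in \eqref{key} is at least $\exp(0.3\,\gamma e^{-4.2K}(R-1))$. Finally $I_n(K)\ge(K/2)^n/n!\ge(e/10)^n/(e\sqrt n)$, so
\[
\gamma e^{-4.2K}\ge c\beta^{-2}n^{-1/2}(10e^{0.04})^{-n}\ge c'\beta^{-2}11^{-n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Take $R=\lceil\beta^411^n\rceil$. Since $\frac34\log11<1.8$, we have $4R\le e^{1.8\beta}$ for large $\beta$, and the bound of Lemma \ref{box} is at most $e^{-c\beta^2}$.

The estimate \eqref{alias} also compares $\mu_{m,n}$ with $\mu_{\infty,n}$, with $t=2m-1$. We use it for $P=1$ and $P=2+z$. For these $P$, evenness gives $\int Pe^{h\cdot s}d\mu_{\infty,n}\ge1$, so the relative error is $O(e^{-85\beta})$ per site. Hence for the grid $\mu_{m,n}$,
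\begin{equation}\label{small}
\la z_{x_0}\ra^+\le e^{-80\beta}\qquad(|x_0|_\infty\le1).
\end{equation}

To pass from one box to exponential decay, we follow the sign cluster argument of \cite{CC,OAdecay,Pei}. Put $a_x=|z_x|\in(0,1)$. Given $a$, the signs of $z$ form an Ising model with couplings $\beta a_xa_y$. In its random cluster representation \cite{Grim},
\[
0\le\la z_0z_x\ra\le\Pr(0\leftrightarrow x).
\]
Let $E_x$ be the event that $x$ is connected to the complement of $B+x$. Given the other bonds, the bond $0y$ is open with probability at most $2\beta a_y$. So \eqref{small} yields
\[
q:=\Pr{}^+(E_0)\le2\beta\sum_{y\sim0}\la z_y\ra^+\le8\beta e^{-80\beta}.
\]

We claim that on a large torus, for $k$ sites at mutual distances at least $2R+2$,
\begin{equation}\label{prod}
\Pr(E_{x_1}\cap\dots\cap E_{x_k})\le q^k .
\end{equation}
Given $a$, comparison with wired boundary conditions bounds the probability by $\prod_if_i(a)$. Here $f_i$ is the conditional probability of $E_{x_i}$ with $+$ boundary conditions on $B+x_i$. It is an increasing function of the $a_x$ in that box.

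Condition on $a$ outside the boxes. With respect to a product measure, the remaining $a_x$ have a density proportional to
\[
g(a)=Z^{\rm Ising}(\beta a_xa_y)\,Z^{(n)}(\beta r_xr_y),\qquad r_x=\sqrt{1-a_x^2}.
\]
By the Griffiths and Ginibre inequalities, the mixed second derivatives of $\log g$ are nonnegative. The FKG inequality \cite{FKG} therefore holds for $g$.

Let $g^+$ be the product of the corresponding weights of the boxes with $+$ boundary conditions. In
\[
\partial_{a_x}\log g=\beta\sum_{y\sim x}\Big(a_y\la\operatorname{sgn}(z_xz_y)\ra_a-\frac{a_xr_y}{r_x}\la\cos(\varphi_x-\varphi_y)\ra_a\Big),
\]
passing to $g^+$ strengthens the Ising couplings and deletes planar ones. By the same inequalities, both terms increase. So $g^+/g$ is increasing. By FKG, the mean of $\prod_if_i$ under $g$ is at most its mean under $g^+$, which is $q^k$. This proves \eqref{prod}.

Consider an open path from $0$ to $x$. Put $x_1=0$, and let $x_{i+1}$ be the site that follows the last visit of the path to $\{|y-x_i|_\infty\le2R+1\}$. This produces at least $k=\lfloor|x|_\infty/(2R+2)\rfloor$ sites as in \eqref{prod} at which $E_{x_i}$ occurs. There are at most $16(R+1)$ choices at each step. Hence $\Pr(0\leftrightarrow x)\le(16(R+1)q)^k\le e^{-k}$, which gives \eqref{zdecay}. In particular,
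\begin{equation}\label{chiz}
\sum_x\la z_0z_x\ra\le Ce^{3.6\beta}.
\end{equation}

The full spin stays correlated over much longer distances. The Griffiths and Ginibre inequalities give $\la s_0\cdot s_x\ra\ge0$. The infrared bound \cite{FSS} holds for any single spin measure, and gives
\begin{equation}\label{ir}
\la s_0\cdot s_x\ra\ge1-\frac3\beta\Big(\frac{\log(1+|x|)}{2\pi}+C\Big).
\end{equation}
Since $1-3/\pi>0.045$, for large $\beta$ the right side exceeds $0.04$ whenever $|x|$ is at most a fixed multiple of $e^{2\beta}$.

Suppose now that the two-point function of $\phi$ has a limit of the stated kind. Choose a test function $f\ge0$, at least $1$ on the unit disc, for which $\la|\phi(f)|^2\ra$ has a positive limit. Along a subsequence, one of two cases holds.

If $\ell\ge e^{2\beta}$, then \eqref{chiz} and \eqref{ir} give
\[
\la\phi^3(f)^2\ra\le C\zeta^2\ell^{-2}e^{3.6\beta},\qquad
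\la|\phi(f)|^2\ra\ge c\,\zeta^2\ell^{-2}e^{4\beta}.
\]
The ratio tends to $0$, whereas $O(3)$ invariance requires $1/3$.

If $\ell\le e^{2\beta}$, then for every fixed translate $f'$ of $f$, \eqref{ir} gives
\[
\la\phi(f)\cdot\phi(f')\ra\ge(0.04-o(1))\la|\phi(f)|^2\ra .
\]
The limit then does not cluster.
\end{proof}

The bound \eqref{ir} also holds for $\sigma$, and gives $\chi_\sigma\ge ce^{4\beta}$. Since $0\le\Gamma\le1/3$, we have $\xi_\sigma^2\ge c\chi_\sigma$. So the $O(\beta^2)$ states needed in Theorem \ref{pos} are $O(\log^2\xi)$.

We come finally to the dodecahedron. Instead of refining the spin space, we keep its twenty points and add layers. Place spins $d_{x,1},\dots,d_{x,M}$ above each site $x$, and let $\Sigma_x$ be their sum. Give them the ferromagnetic pair interaction with weight
\begin{equation}
\exp\Big(\frac{K_0}2\sum_x|\Sigma_x|^2+K_1\sum_{\la xy\ra}\Sigma_x\cdot\Sigma_y\Big),
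\end{equation}
where
\[
\rho=M^{-1/5},\qquad K_0=\frac3{M(1-\rho^2/15)},\qquad K_1=\frac{9\beta}{(M\rho)^2}.
\]
The variables $s_x=3\Sigma_x/(M\rho)$ form a model of the type considered above, with a single spin measure $\mu_M$. Building a continuous spin from a mean field block is the method of Simon and Griffiths \cite{SG}, extended to vector spins in \cite{DN}. Here the strength $5$ of the dodecahedron makes the block isotropic.

\begin{theorem}\label{dod}
There is a function $M(\beta)$ with the following property. If $M\ge M(\beta)$ and $\beta$ is large, the layered dodecahedron model has an infinite volume state with exponential decay. As $\beta\to\infty$, all joint moments of the fields $\Psi_{\mu_M}(f)$ converge to those of the $O(3)$ limit. The same holds for the icosahedron.
\end{theorem}

\begin{proof}
We first show that $\mu_M\to\sigma$. Let $e^{\Lambda(h)}$ be the average of $e^{h\cdot d}$ over the vertices. Strength $5$ gives
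\[
\Lambda(h)=|h|^2/6-|h|^4/180+O(|h|^6).
\]
For $k\ge2$ the mean of $(h\cdot d)^{2k}$ is at most $|h|^{2k}/5$, and $5(2k)!>6^kk!$. Comparing power series, we find $\Lambda(h)<|h|^2/6$ for $h\ne0$. Together with the expansion and $\Lambda(h)\le|h|$, this implies
\begin{equation}\label{subg}
\Lambda(h)\le|h|^2/6-c\min(|h|^4,|h|^2).
\end{equation}

For a single block, let $y$ be conditionally Gaussian given the spins, with mean $K_0\Sigma/\rho=s/(1-\rho^2/15)$ and variance $K_0/\rho^2=O(M^{-3/5})$. Summing over the spins shows that $y$ has density proportional to $e^{W}$, with
\[
W(y)=M\big[\Lambda(\rho y)-\rho^2|y|^2/6\big]+M^{1/5}|y|^2/90 .
\]
On bounded sets,
\[
W(y)=\frac{M^{1/5}}{180}\big[1-(|y|^2-1)^2\big]+O(M^{-1/5}).
\]
Outside a fixed large ball, \eqref{subg} gives $W\le-M^{1/5}|y|^2$ for large $M$. So the law of $y$ tends to $\sigma$, and the mean of $e^{b|y|^2}$ stays bounded for each $b$. The noise tends to zero, so $\mu_M\to\sigma$ weakly. By Jensen's inequality, $\int e^{b|s|^2}d\mu_M$ stays bounded too.

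Now fix a large $\beta$, and let $L_0$ be as before. Since $\beta\sum s_x\cdot s_y\le2\beta\sum|s_x|^2$, partition functions and expectations on each fixed torus converge to those of $\sigma$ as $M\to\infty$. By (B), Lemma \ref{doub} applies for all large $M$ with the same $L_0$. Its part (a) then gives weak convergence of the infinite volume states.

The chessboard estimate \cite{FILS}, together with $Z\ge1$, gives
\[
\la e^{|s_0|^2}\ra\le\int e^{(1+2\beta)|s|^2}d\mu_M .
\]
Thus all moments converge. By Lemma \ref{doub}(b) and dominated convergence, so do $\chi$ and $\xi$.

Choose $M(\beta)$ so that two conditions hold for all $M\ge M(\beta)$. First, the ratios of $\chi$ and $\xi$ to their $O(3)$ values are within $e^{-\beta}$ of $1$. Second, the expectations of all monomials of degree at most $\beta$, in a centred square of side $e^{13\beta}$, agree with those of $\sigma$ to within $e^{-\beta^2}$. A fixed product of smeared fields is a combination of such monomials, with coefficients of total size $e^{O(\beta)}$. The last paragraph of the proof of Theorem \ref{pos} now completes the argument.
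\end{proof}

We conclude that discrete spins can have the $O(3)$ continuum limit, as Patrascioiu and Seiler proposed, provided the discretization is refined along with the lattice. For spherical designs, the strength that guarantees this is of order $\beta$, not $\sqrt\beta$. We have not optimized the constants $3/4$ and $40$, and Theorem \ref{neg} does not exclude that specially tuned designs of lower strength may succeed. The original conjecture for the single layer dodecahedron model remains open. We also have not decided the comparison with the form factor approach, although by Theorem \ref{pos} its outcome is the same for the $O(3)$ model and for every design of strength at least $40\beta$.

\end{document}
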